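\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\lens}[1]{\|#1\|_{\sigma}}

\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}[defi]{Example}
\theoremstyle{plain}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{coro}[defi]{Corollary}

\title[Sigma-definite representatives]{An asymptotically sharp bound for sigma-definite representatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $n$-strand braid word of length $\ell$ is equivalent to a $\sigma$-definite word of length at most $(n/2+3)\,\ell$, computable in time $O(\ell^2)$ for fixed $n$. The best factor previously known was $n^2-n-1$. We also prove that no factor smaller than $n/2-1$ is possible.
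\end{abstract}

\maketitle

\section*{Introduction}

Dehornoy's ordering of the braid group $B_n$ \cite{Deh94} rests on the existence of $\sigma$-definite representatives: every nontrivial braid can be written as a word in the generators $\sigma_i^{\pm1}$ whose letters of highest index all have the same sign. Algebraic \cite{Deh94,Deh97,Lar} and geometric \cite{Bre,DW,FGRRW} constructions of such words were known well before any was proved to give short words. Let $\lens\beta$ be the minimal length of a word representing $\beta$. Let $c_n$ be the least constant such that every $\beta$ in $B_n$ has a $\sigma$-definite representative of length at most $c_n\lens\beta$. Fromentin \cite{Fro} showed that $c_n$ is finite, and at most $6(n-1)^2$. Fromentin and Paris \cite{FP} lowered this to $n^2-n-1$, with an algorithm that runs in quadratic time. In the other direction, we have $c_3=1$ and $c_n>1$ for $n\ge4$ \cite{FGRRW}, and an example from \cite[Chapter XVI]{DDRW}, recalled in \cite{Fro}, gives $c_n\ge(n+1)/4$. As far as we know, the order of growth of $c_n$ has remained open.

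Our purpose is to determine $c_n$ up to a bounded error. We prove, for all $n\ge3$,
\begin{equation}\label{E:Main}
\frac n2-1\ \le\ c_n\ \le\ \frac n2+3 .
\end{equation}
The upper bound comes from an algorithm that turns a word of length $\ell$ into a $\sigma$-definite word of length at most $(n/2+3)\,\ell$, in time $O(\ell^2)$ for fixed $n$. Unlike that of \cite{FP}, this guarantee refers to the input word, so the bound on $c_n$ is obtained by starting from a geodesic word. For the Birman--Ko--Lee generators we show that the corresponding constant is at least $n-2$. Hence the factor $2n-3$ obtained in \cite{FP} for these generators has the right order. We do not determine the exact value of either constant.

The algorithm makes no use of Garside normal forms. It first combs a sequence of arc systems along an arc. Combing goes back to Hatcher \cite{Hat} and Mosher \cite{Mos}, and the fact that it does not lengthen sequences of flips is the key to convexity results in \cite{STT,DP}. Here we comb along a growing initial part of the arc. The resulting braid is then projected in another direction, in which the strands are ordered essentially by the move-to-front rule. As in the classical analysis of that rule \cite{BM}, the cost is counted one pair at a time.

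Section~\ref{S:Frames} introduces the arc systems, and Section~\ref{S:Combing} the combing procedure. In Section~\ref{S:Projection} we change the projection, and bound the length of the new word by a number of alternations. In Section~\ref{S:Commuting} we make this number small by commuting letters. Section~\ref{S:Algo} contains the main algorithm. The lower bounds are proved in Section~\ref{S:Lower}.

\section{Frames and slides}\label{S:Frames}

In this section we translate braid words into sequences of arc systems in a punctured disk.

A \emph{$\Sigma_n$-word} is a word in the letters $\sigma_i^{\pm1}$ with $1\le i<n$, and $i$ is the \emph{index} of the letter. We write $|w|$ for the length of $w$, and $w\equiv w'$ if $w$ and $w'$ represent the same braid. Positions of strands are numbered from left to right. The \emph{active strand} of $\sigma_i$ is the one that goes from position $i$ to position $i+1$, and that of $\sigma_i^{-1}$ is the one that goes from $i+1$ to $i$. We draw the active strand in front. A \emph{slide} is a possibly empty word of the form
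\[
\sigma_j\,\sigma_{j+1}\cdots\sigma_{k-1}\qquad\text{or}\qquad\sigma_{j-1}^{-1}\,\sigma_{j-2}^{-1}\cdots\sigma_k^{-1}.
\]
It takes one strand from position $j$ to position $k$, in front of the strands that it \emph{passes}. Until Section~\ref{S:Algo} we control the letters of index $1$ rather than those of highest index.

Let $\DD$ be a closed disk from which we remove $n$ interior points, the \emph{punctures}, and two boundary points $*$ and $\diamond$. We give $\DD$ a complete hyperbolic metric of finite area with geodesic boundary. A simple arc joining two different removed points can be straightened into a unique simple geodesic, and disjoint nonisotopic arcs remain disjoint. Two distinct such geodesics cross finitely many times. In the universal cover, two geodesics cross if and only if their endpoints alternate, and then they cross once. The group $B_n$ acts on these geodesics as the mapping class group of $\DD$.

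\begin{defi}
A \emph{tether} is a simple geodesic from a puncture to $\diamond$. A \emph{ray} is a simple geodesic from $*$ to a puncture. A \emph{frame} is a family of $n$ disjoint tethers, one for each puncture.
\end{defi}

Cutting $\DD$ along a frame $M$ gives a convex ideal polygon $P(M)$. Its vertices are, in a fixed direction,
\[
*,\ d_0,\ p_1,\ d_1,\ p_2,\ \ldots,\ d_{n-1},\ p_n,\ d_n ,
\]
where the $p_j$ are the punctures and the \emph{corners} $d_k$ lie at $\diamond$. We say that $p_j$ has position $j$. The sides $[d_{j-1},p_j]$ and $[p_j,d_j]$ are the \emph{left} and \emph{right} sides of its tether.

If we omit the tether of a puncture $x$, we obtain instead a once-punctured polygon with $n$ corners. The two corners next to $*$ are called \emph{extreme}. In this polygon each corner is joined to $x$ by exactly one tether, and these $n$ tethers are disjoint. Replacing the tether of $x$ by one of them is called \emph{sliding $x$} to that corner.

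The group $B_n$ acts freely and transitively on frames. Fix a frame $M_0$, and orient the half-twists so that $\sigma_iM_0$ is obtained from $M_0$ by sliding $p_i$ to $d_{i+1}$. Then multiplying $\beta$ on the right by the slide from position $j$ to position $k$ amounts to sliding the $j$th puncture of $\beta M_0$ to position $k$. We therefore identify strands with punctures, and the two kinds of slides.

Let $\alpha$ be the diagonal $[*,p_1]$ of $P(M_0)$. A braid $\beta$ is called \emph{forward} if the ray $\beta\alpha$ is equal to $\alpha$ or first leaves $P(M_0)$ through the side $[d_0,p_1]$.

\begin{lemm}\label{L:Forward}
For each braid $\beta$, at least one of $\beta$ and $\beta^{-1}$ is forward.
\end{lemm}

\begin{proof}
Order the rays by the way they leave $*$, increasing from the side $[*,d_n]$ to the side $[*,d_0]$. This linear order is preserved by $B_n$, see \cite{SW}. The braid $\beta$ is forward if and only if $\beta\alpha\ge\alpha$, and $\beta\alpha<\alpha$ implies $\beta^{-1}\alpha>\alpha$.
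\end{proof}

\begin{defi}
Fix a ray $\Gamma$, and let $N$ be a frame.

$(i)$ The \emph{first segment} of $\Gamma$ in $N$ is its initial chord in $P(N)$. It ends either on the tether of a puncture $z$, or at a puncture $z$, in which case $\Gamma$ is disjoint from $N$. We call $z$ the \emph{obstacle} of $N$.

$(ii)$ The frame $N$ has \emph{type R} if the first segment ends on the right side of a tether, and \emph{type L} otherwise.

$(iii)$ A slide of $x$ is \emph{admissible} if, in the resulting frame, the first segment does not end on a side of the tether of $x$.
\end{defi}

\begin{lemm}\label{L:Local}
Let $N'$ be obtained from $N$ by an admissible slide of $x$, and let $z$ and $z'$ be the obstacles of $N$ and $N'$.

$(i)$ If $x\ne z$, then $x$ does not pass $z$, we have $z'=z$, and the type is unchanged.

$(ii)$ If $x=z$ and $\Gamma$ is disjoint from $N$, then $z'=z$ and both frames have type L.

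$(iii)$ If $x=z$ and $\Gamma$ crosses $N$, then $z'$ is one of the strands passed by $x$. The slide goes to the right if $N$ has type L, and to the left if $N$ has type R.
\end{lemm}

\begin{proof}
Let $\gamma$ be the first segment in $N'$. By admissibility, $\gamma$ is the part of $\Gamma$ that precedes all crossings with the $n-1$ tethers common to $N$ and $N'$.

In cases $(i)$ and $(ii)$, $\gamma$ is also the first segment in $N$, so the obstacle and the type are unchanged. In case $(i)$, the new tether of $x$ is a chord or a side of $P(N)$ that does not cross $\gamma$. So $x$ and its new corner lie on the same side of $\gamma$, and $x$ does not pass $z$.

In case $(iii)$, the old tether of $z$ is a diagonal $[z,d]$ of $P(N')$, and $\gamma$ crosses it. Thus $\gamma$ ends strictly between $d$ and $z$, and not on the tether of $z$. Hence $z'$ is passed by $z$. If $\gamma$ reaches the old tether on its left side, then $d$ comes before the end of $\gamma$ and $z$ comes after it, so $z$ has moved to the right. The other case is symmetric.
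\end{proof}

\section{Combing along a ray}\label{S:Combing}

We now replace each letter of a word by an admissible slide of the same strand. Let $w$ be a $\Sigma_n$-word of length $\ell$ representing $\beta$. We denote by $x_t$ the active strand of its $t$th letter, and by $M_t$ the image of $M_0$ under its prefix of length $t$. Thus $M_{t-1}$ and $M_t$ differ only in the tether of $x_t$. We take $\Gamma=\beta\alpha$. This ray is disjoint from $M_\ell$ and ends at its first puncture.

\begin{algo}\label{A:Comb}
Replace the letters of $w$ by admissible slides.

\noindent\textbf{Input:} A $\Sigma_n$-word $w$ of length $\ell$.
\begin{enumerate}
\item[1.] Put $N_0=M_0$. For $t=1,\ldots,\ell$, do Lines 2 to 4.
\item[2.] Let $\tau$ be the tether of $x_t$ in $M_t$. Omit the tether of $x_t$ from $N_{t-1}$, and follow $\tau$ from $x_t$ in the resulting once-punctured polygon. Let $d$ be the corner of the first side that $\tau$ crosses, or the corner where it ends if it crosses none.
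\item[3.] If it is admissible to slide $x_t$ to $d$, do so. Otherwise slide $x_t$ to the extreme corner for which the slide is admissible.
\item[4.] Call this slide $m_t$, and the new frame $N_t$.
\item[5.] Return $m_1,\ldots,m_\ell$, with the obstacles $z_0,\ldots,z_\ell$ and the types of $N_0,\ldots,N_\ell$.
\end{enumerate}
\end{algo}

\begin{prop}\label{P:Comb}
Algorithm~\ref{A:Comb} is well defined, and $N_\ell=M_\ell$. In particular, we have $m_1\cdots m_\ell\equiv w$.
\end{prop}

\begin{proof}
We construct a sequence of frames geometrically, and then check that the algorithm follows it.

\emph{Stubs.} Parametrize $\Gamma$ by $\mathbb R$, starting from $*$. The tethers of $M_0,\ldots,M_\ell$ meet $\Gamma$ in finitely many points. We only consider values $s$ such that $\Gamma(s)$ is none of them. For such an $s$, we call $\Gamma((-\infty,s])$ the \emph{slit}. The \emph{stub} of a tether is the part from its puncture to its first point on the slit, or the whole tether if it misses the slit.

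A stub that reaches the slit is extended as follows. We stop just short of the slit, follow it back towards $*$ without changing sides, and then follow $\partial\DD$ to $\diamond$. Extensions are drawn very close to the slit and to $\partial\DD$, and they miss $\Gamma$. On each side of the slit, a stub that arrives later along $\Gamma$ is extended closer to the slit. The extended stubs of $M_t$ are then disjoint, and their straightenings form a frame $M_t^s$.

The ray $\Gamma$ can meet the extended stubs only in their geodesic parts, beyond the slit. At such a meeting, the two corresponding lifts to the universal cover cross exactly once, and their endpoints alternate. Straightening preserves endpoints, so we obtain:
\begin{itemize}
\item[$(\dagger)$] If the first stub that $\Gamma$ meets beyond the slit is that of $y$, then the first segment in $M_t^s$ ends on the corresponding side of the tether of $y$. If $\Gamma$ meets no stub beyond the slit, then it is disjoint from $M_t^s$.
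\end{itemize}

\emph{The frames.} Choose $s_0$ so small that the slit meets no tether. Assume that $s_{t-1}$ is defined. The punctures other than $x_t$ have the same stubs in $M_{t-1}$ and $M_t$. Follow $\Gamma$ beyond $s_{t-1}$ until it meets one of these stubs. Choose $s_t\ge s_{t-1}$ just before that point, so that no tether meets $\Gamma$ in between. If there is no such point, choose $s_t\ge s_{t-1}$ beyond all intersections of $\Gamma$ with the tethers.

Passing from $s_{t-1}$ to $s_t$ does not change the stubs of the punctures other than $x_t$. Hence $M_t^{s_t}$ is obtained from $M_{t-1}^{s_{t-1}}$ by a slide of $x_t$. This slide is admissible by $(\dagger)$ and the choice of $s_t$. We have $M_0^{s_0}=M_0$, and $M_\ell^{s_\ell}=M_\ell$ since $\Gamma$ misses $M_\ell$.

\emph{The rule.} It remains to show that $N_{t-1}=M_{t-1}^{s_{t-1}}$ implies $N_t=M_t^{s_t}$. Put $x=x_t$ and $s=s_t$. If $\tau$ misses the slit, then it is the tether of $x$ in $M_t^s$. It ends at $d$, and the algorithm makes the right choice.

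Otherwise, let $o$ be the end of the stub of $\tau$. Fix a lift $\widetilde\tau$ of $\tau$, with origin $\widetilde x$. Let $\widetilde U$ be the lift of the once-punctured polygon of Line 2 that has $\widetilde x$ as a vertex. Let $\widetilde\Gamma$ be the lift of $\Gamma$ that $\widetilde\tau$ crosses above $o$. The endpoint of $\widetilde\tau$ lies on the \emph{far side} of $\widetilde\Gamma$, by which we mean the side opposite to $\widetilde x$.

Suppose first that some other stub arrives on the same side of the slit as $\tau$, later than $o$. Take the earliest one. Its extension is the first that $\tau$ meets, and the extension of the stub of $x$ runs next to it, into the adjacent corner. The lift of this extended stub met by $\widetilde\tau$ misses $\widetilde\Gamma$ and separates it from $\widetilde x$. So it separates $\widetilde x$ from the endpoint of $\widetilde\tau$, and $\widetilde\tau$ leaves $\widetilde U$ through the corresponding side. Thus $d$ is the corner of $x$ in $M_t^s$, as required.

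Suppose now that there is no such stub. Then the corner of $x$ in $M_t^s$ is extreme, and $\widetilde\Gamma$ starts at a vertex of $\widetilde U$. It does not end at $\widetilde x$, since it crosses $\widetilde\tau$. So the initial chord of $\Gamma$ in the once-punctured polygon separates $x$ from one extreme corner, and only the other one is admissible. We must show that $d$ is not admissible, and for this it suffices that the lift of $d$ reached by $\widetilde\tau$ lie on the far side of $\widetilde\Gamma$. This could fail only if $\widetilde\tau$ and $\widetilde\Gamma$ left $\widetilde U$ through the same side, with the puncture $\widetilde y$ of that side on the far side of $\widetilde\Gamma$. In that case, by $(\dagger)$, the tether of $y$ in $M_t$ has a lift issued from $\widetilde y$ that crosses $\widetilde\Gamma$ later than $\widetilde\tau$ does. This lift misses $\widetilde\tau$. Hence $\widetilde\tau$ ends between the origin of $\widetilde\Gamma$ and $\widetilde y$, and does not cross that side, a contradiction.
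\end{proof}

To run the algorithm we record the relative position of two frames by a table of intersection numbers, as in \cite{Dyn}.

\begin{prop}\label{P:Time}
For fixed $n$, Algorithm~\ref{A:Comb} can be run in time $O(|w|^2)$, and so can the test of whether $w$ represents a forward braid.
\end{prop}

\begin{proof}
The diagonals issued from $*$ complete each frame $N$ to an ideal triangulation $T(N)$. Any two triangulations are connected by flips \cite{Hat}, and there are finitely many slides up to the action of $B_n$. So each slide is realized by a bounded number of flips.

We describe a simple geodesic arc by its numbers of crossings with the edges of a triangulation, or by saying which edge it is. The three numbers attached to a triangle determine the pieces of the arc in it, and their order along the sides. Indeed, if one number exceeds the sum of the other two, the excess counts the pieces that end at the opposite vertex, and otherwise no piece ends at a vertex. Therefore a bounded number of additions, subtractions, halvings and comparisons suffices to update the description after a flip. The same holds for following an end of the arc through a bounded number of triangles.

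We maintain the description of $\Gamma$ in $T(N_t)$, and the table of crossing numbers and coincidences between the edges of $T(N_t)$ and those of $T(M_t)$. The former is initialized by reading $w$ backwards from $M_\ell$, and it tells whether the braid is forward. The rows of the table describe the edges of one triangulation in the other, and the columns do the converse. So the table can be updated after a flip in either triangulation. These data give $d$, the admissibility of any slide, the obstacle and the type in a bounded number of operations. A flip increases the number of digits by a bounded amount. Hence we perform $O(\ell)$ operations in all, each on integers with $O(\ell)$ digits.
\end{proof}

\section{Change of projection}\label{S:Projection}

The slides found in Section~\ref{S:Combing} may be long, and they may contain both $\sigma_1$ and $\sigma_1^{-1}$. We now view the same braid from another direction. The length of the resulting word is controlled by the order in which the strands are active, and not by the lengths of the slides.

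\begin{defi}\label{D:Alt}
Let $x$ and $y$ be distinct strands of a word $w$. Form a sequence as follows. Write the one of $x,y$ that is on the left at the beginning. Then write $x$ or $y$ each time it is the active strand of a letter. Finally write the one that is on the left at the end. We denote by $A_w(x,y)$ the number of changes between consecutive terms, and by $A(w)$ the sum of these numbers over all unordered pairs.
\end{defi}

Inverting $w$ reverses these sequences, so $A(w^{-1})=A(w)$. The obvious bound $A(w)\le(n-1)|w|+\binom n2$ is already linear in $n$ for long words. We improve it in Section~\ref{S:Commuting}.

Assume that $w$ represents a forward braid, and keep the notation of Algorithm~\ref{A:Comb}. Then $N_0$ and $N_\ell$ have type L, and their obstacles are their first punctures. If $N_t$ has type R, let $I_t$ consist of $z_t$ and the strands to its left in $N_t$. We call $m_{t+1}$ \emph{inner} if $x_{t+1}\in I_t$, and \emph{outer} otherwise. By Lemma~\ref{L:Local}, an inner slide passes only strands of $I_t$, and an outer slide passes only strands outside $I_t$.

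A \emph{run} is a maximal sequence $N_{t_0},\ldots,N_{t_1-1}$ of frames of type R. Its slides are $m_{t_0+1},\ldots,m_{t_1}$. Lemma~\ref{L:Local} gives
\begin{equation}\label{E:Run}
z_{t_0-1}\notin I_{t_0}\supseteq I_{t_0+1}\supseteq\cdots\supseteq I_{t_1-1}\ni z_{t_1}.
\end{equation}
If $m_{t+1}$ is outer, its letters have indices greater than $|I_t|$, while those of any later inner slide of the run have indices less than $|I_t|$. So these two slides commute letter by letter.

We attach to each slide a strand called its \emph{leader}. If $N_t$ has type L, the leader of $m_{t+1}$ is $z_t$. In a run as above, the inner slides have leader $z_{t_0-1}$ and the outer slides have leader $z_{t_1}$.

The next algorithm maintains a list of the strands, from top to bottom, in addition to their positions. To \emph{rearrange} the list into a given order means to raise the new top strand to the top, and then to sort the others, by adjacent transpositions. Only the pairs whose order has to change are transposed, once each. When the strands of ranks $i$ and $i+1$ are transposed, we \emph{output} $\sigma_i$ if the upper one is currently positioned to the right of the lower one, and $\sigma_i^{-1}$ otherwise.

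\begin{algo}\label{A:Project}
Compute a representative without $\sigma_1^{-1}$.

\noindent\textbf{Input:} A $\Sigma_n$-word $w$ representing a forward braid.
\begin{enumerate}
\item[1.] Apply Algorithm~\ref{A:Comb}. In each run, move the inner slides before the outer ones, keeping the order within each kind. The slides keep their numbers.
\item[2.] Give the strand in position $i$ the height $-i$, and list the strands by decreasing height.
\item[3.] For each slide $m_t$, in the new order, do Lines 4 to 6.
\item[4.] Give $x_t$ the height $t$.
\item[5.] Rearrange the list, with the leader of $m_t$ on top and the other strands by decreasing height.
\item[6.] Change the positions according to $m_t$.
\item[7.] Rearrange the list by increasing position, and return the word formed by all the letters that have been output.
\end{enumerate}
\end{algo}

\begin{prop}\label{P:Project}
Algorithm~\ref{A:Project} returns a word equivalent to $w$ that contains no letter $\sigma_1^{-1}$. Any two strands $x,y$ cross at most $A_w(x,y)$ times in it, so its length is at most $A(w)$.
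\end{prop}

\begin{proof}
We first check that, at Line 6, the strand $x_t$ is above all the strands it passes. It suffices to see that these are not the leader and have height less than $t$.
\begin{itemize}
\item If $N_{t-1}$ has type L, the slides already performed are $m_1,\ldots,m_{t-1}$, and $x_t$ does not pass the leader $z_{t-1}$, by Lemma~\ref{L:Local}.
\item If $m_t$ is inner, only slides with smaller numbers have been performed. The strands passed lie in $I_{t-1}$, and the leader does not, by \eqref{E:Run}.
\item If $m_t$ is outer, the strands passed lie outside $I_{t-1}$. By \eqref{E:Run}, this set contains the leader, and also the strands moved by those slides with larger numbers that have already been performed.
\end{itemize}

\emph{Equivalence.} Represent the strand of position $j$ and rank $i$ by the point $(j,-i)$ of the plane. Rearrangements move the points vertically, and slides move them horizontally. We obtain a motion that starts and ends at the configuration $\{(i,-i)\}$. Project it to the horizontal axis, drawing higher points in front. By the previous paragraph, the diagram is the product of the slides in their new order, which is equivalent to $w$.

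Now turn the plane counterclockwise by a right angle, and project in the same way. The strands are ordered by rank, and those with larger position are in front. So the diagram is the returned word. Throughout the rotation, the points $(i,-i)$ have distinct abscissas in the same order. Hence the two diagrams represent the same braid.

\emph{Signs.} We regard $z_0$ and $z_\ell$ as the leaders of the initial and final lists, so that the top strand of each list is its leader. A letter of index $1$ is output exactly when the leader changes. By Lemma~\ref{L:Local}, every change originates in a slide $m_{t+1}$ that moves $z_t$ to the right, where $N_t$ has type L. If $N_{t+1}$ has type L, the change occurs just after this slide, and the new leader $z_{t+1}$ has just been passed by $z_t$. Otherwise a run begins at $t_0=t+1$, and the change occurs after its inner slides. At that moment $I_{t_0}$ still occupies the first positions, and by \eqref{E:Run} it contains the new leader but not the old one. In both cases the old leader is to the right of the new one, and the letter is $\sigma_1$.

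\emph{Length.} Fix $x$ and $y$. For each list, call \emph{favourite} the one of $x,y$ with the greater height. For the final list, take instead the one on the left. By \eqref{E:Run}, Line 1 does not change the order of the slides of any given strand, so heights only increase. Hence the sequence of favourites is, up to repetitions, a subsequence of the sequence of Definition~\ref{D:Alt}. It has at most $A_w(x,y)$ changes.

The upper one of $x,y$ is the favourite, unless one of them is the leader. Consider a maximal interval of consecutive lists with the same leader $z\in\{x,y\}$. It contains a list in which $z$ is the favourite. If the interval is the last one, the final list will do. Otherwise take the list of the slide $m_{t+1}$ in which the next change of leader originates; there $z$ has height $t+1$, the greatest of all. So the sequence of upper strands is obtained from that of favourites by replacing all terms in some disjoint intervals by a value taken in the same interval. This does not increase the number of changes. Each change accounts for one crossing of $x$ and $y$.
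\end{proof}

\begin{exam}
Let $w=\sigma_1\sigma_2\sigma_1^{-2}$, and name the strands by their initial positions. The active strands are $1,1,3,2$. Algorithm~\ref{A:Comb} gives $m_1=\sigma_1\sigma_2$, an empty slide $m_2$, and $m_3=m_4=\sigma_1^{-1}$. The obstacles are $1,3,3,2,2$, and $N_1,N_2$ form a run, in which $m_2$ is outer and $m_3$ is inner. The successive distinct lists are $(1,2,3)$, $(1,3,2)$ and $(2,3,1)$, and the output is $\sigma_2^{-2}\sigma_1\sigma_2$.
\end{exam}

\section{Commuting letters}\label{S:Commuting}

Exchanging two consecutive letters whose indices differ by at least $2$ is called a \emph{commutation}. It preserves the braid and the length, but not $A(w)$. In this section we use commutations to bring $A(w)$ down to about $n|w|/2$.

\begin{defi}
A word is \emph{trim} if each letter of index $m\ge2$ has a letter of index $m-1$ somewhere before it, and also one somewhere after it.
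\end{defi}

A nonempty trim word begins and ends with a letter of index $1$.

\begin{lemm}\label{L:Trim}
Commutations transform any word into $w_0w_1w_2$, where $w_1$ is trim and $w_0,w_2$ have no letter of index $1$.
\end{lemm}

\begin{proof}
Suppose that some letter of index $m\ge2$ has no letter of index $m-1$ before it, and take the first such letter. No letter of index $m$ or $m+1$ precedes it, since that letter would have the same property. So it can be moved to the front. The same argument applies at the other end, and we conclude by induction on the length.
\end{proof}

Let $\ell_m$ be the number of letters of index $m$ in $w$. Delete these letters, replace those of smaller index by \emph{low} and those of larger index by \emph{high}, and add \emph{low} at both ends. We denote by $C_m(w)$ the number of changes in the resulting sequence.

\begin{lemm}\label{L:Order}
Commutations transform any trim word into a trim word with $C_m\le\ell_m$ for every $m$.
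\end{lemm}

\begin{proof}
Let $w$ be nonempty and trim, with largest index $r$. For $m=r,\ldots,1$, we construct a rearrangement $u_m$ of the letters of $w$ of index at least $m$. It will begin and end with a letter of index $m$, and satisfy $C_k(u_m)\le\ell_k$ for all $k>m$. For $u_r$ we keep the order of $w$.

Assume that $u_m$ is constructed, with $m\ge2$. The letters of index $m$ cut both $w$ and $u_m$ into $\ell_m+1$ gaps. In each gap of $w$, the letters of index $m-1$ form a block, which we insert into the corresponding gap of $u_m$. The first and last gaps of $u_m$ are empty, and the blocks they receive are nonempty because $w$ is trim. We treat the other gaps from left to right. If the last preceding letter of index different from $m$ has index $m-1$, we put the block at the beginning of the gap. Otherwise we put it at the end. This defines $u_{m-1}$.

The first gap contributes nothing to $C_m(u_{m-1})$, and each other gap contributes at most $1$. So $C_m(u_{m-1})\le\ell_m$. For $k>m$, each block is low and is inserted next to a low letter, so $C_k$ does not change.

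The words $u_1$ and $w$ have the same subword on each pair of consecutive indices. Hence they differ by commutations, and $u_1$ is trim. Finally, $C_1(u_1)=0$ if $r=1$, and $C_1(u_1)=2\le\ell_1$ otherwise.
\end{proof}

\begin{prop}\label{P:Alt}
If $w$ is a trim $\Sigma_n$-word with $C_m(w)\le\ell_m$ for every $m$, then $A(w)\le(n/2+3)\,|w|$.
\end{prop}

\begin{proof}
Put $\ell=|w|$. We use an auxiliary list of the strands, initially ordered by position. Just before each letter of index $m$, we raise the strands in positions $m$ and $m+1$ to the top of the list, the active one first. At the end, we sort the list by position. Each term of the sequence of Definition~\ref{D:Alt} is, at the corresponding moment, the upper one of the two strands. So $A(w)$ is at most the total number of times that a pair of strands is reversed in this list.

We charge each reversal to the positions $i<j$ occupied by the two strands at that moment. Call $(i,j)$ \emph{low} when the strand in position $i$ is above the one in position $j$, and \emph{high} otherwise. All pairs are low at the beginning and at the end. When a letter of index $m$ is performed, it exchanges the positions of the two top strands. This switches the state of $(m,m+1)$ without a reversal, and changes no other state.

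Assume $j\ge i+2$. The raising sets $(i,j)$ to low for letters of index $i-1$ or $i$, and to high for letters of index $j-1$ or $j$. Other letters leave it unchanged. If $j\ge i+3$, the number of reversals is therefore at most $C_m$ for each $m$ with $i<m<j-1$. We average the bounds for $m=i+1$ and $m=j-2$. The total for these pairs is at most
\[
\sum_{j\ge i+3}\frac{\ell_{i+1}+\ell_{j-2}}2\ \le\ \sum_m\frac{(n-m-1)+(m-1)}2\,\ell_m\ =\ \frac{n-2}2\,\ell .
\]

Let $k_1,\ldots,k_\ell$ be the successive indices in $w$, so that $k_1=k_\ell=1$. The number of reversals charged to $(i,i+2)$ is at most the number of $t$ such that exactly one of $k_t,k_{t+1}$ exceeds $i$. The total for these pairs is at most $\sum_t|k_{t+1}-k_t|$. Each $m$ strictly between $k_t$ and $k_{t+1}$ gives a change counted by $C_m$. So this sum is at most $\ell+\sum_mC_m\le2\ell$.

Finally, consider $(i,i+1)$. It is set to low at both ends and by letters of index $i-1$, and to high by letters of index $i+1$. Suppose that two consecutive settings are separated by $k$ letters of index $i$. They account for at most $k+1$ reversals, one for each letter and one for the second setting. If the two settings agree, the number of reversals plus $k$ is even, so there are at most $k$ reversals. At most $C_i$ pairs of consecutive settings disagree. This gives at most $\ell_i+C_i$ reversals, and a total of at most $2\ell$.

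Adding the three contributions, we obtain $A(w)\le(n/2-1+4)\,\ell$.
\end{proof}

\section{The main algorithm}\label{S:Algo}

We can now return to the letters of highest index. A word is \emph{$\sigma$-definite} if it is empty or if all its letters of highest index have the same sign. We denote by $\Phi_n$ the flip, which replaces each $\sigma_i^{\pm1}$ by $\sigma_{n-i}^{\pm1}$. It induces an involutive automorphism of $B_n$.

\begin{algo}\label{A:Main}
Compute a $\sigma$-definite representative.

\noindent\textbf{Input:} A $\Sigma_n$-word $w$.
\begin{enumerate}
\item[1.] If $w$ is empty, return $w$.
\item[2.] Transform $\Phi_n(w)$ into $w_0w_1w_2$ as in Lemma~\ref{L:Trim}, and reorder $w_1$ as in Lemma~\ref{L:Order}.
\item[3.] Choose $\epsilon=\pm1$ such that $w_1^{\epsilon}$ represents a forward braid.
\item[4.] Let $v$ be the output of Algorithm~\ref{A:Project} on $w_1^{\epsilon}$.
\item[5.] If $v$ contains $\sigma_1$, return $\Phi_n(w_0\,v^{\epsilon}\,w_2)$.
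\item[6.] Otherwise delete the $n$th strand from $w$, replace $n$ by $n-1$, and go to Line 1.
\end{enumerate}
\end{algo}

\begin{prop}\label{P:Main}
Algorithm~\ref{A:Main} returns a $\sigma$-definite word equivalent to $w$, of length at most $(n/2+3)\,|w|$. For fixed $n$, it runs in time $O(|w|^2)$.
\end{prop}

\begin{proof}
Line 3 is possible by Lemma~\ref{L:Forward}. By Propositions~\ref{P:Project} and~\ref{P:Alt}, we have $v^\epsilon\equiv w_1$, the word $v$ contains no $\sigma_1^{-1}$, and
\[
|v|\le A(w_1^\epsilon)=A(w_1)\le(n/2+3)\,|w_1|.
\]
So the word of Line 5 is equivalent to $w$ and has length at most $(n/2+3)\,|w|$. All its letters of index $n-1$ have sign $\epsilon$. If $v$ contains $\sigma_1$, there is at least one such letter, and the word is $\sigma$-definite.

If $v$ contains no $\sigma_1$, then the braid lies in $B_{n-1}$. Deleting the $n$th strand from $w$ gives a $\Sigma_{n-1}$-word that represents the same braid and is no longer than $w$. We conclude by induction on $n$.

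There are fewer than $n$ rounds. In each round, the constructions of Lemmas~\ref{L:Trim} and~\ref{L:Order} need $O(|w|)$ scans of the word. Line 3 and Algorithm~\ref{A:Comb} take time $O(|w|^2)$, by Proposition~\ref{P:Time}. The rest of Algorithm~\ref{A:Project} consists of $O(|w|)$ rearrangements of a list of $n$ strands.
\end{proof}

Applying this to a shortest word gives the upper bound in \eqref{E:Main}.

\begin{coro}\label{C:Upper}
Every braid $\beta$ of $B_n$ has a $\sigma$-definite representative of length at most $(n/2+3)\lens\beta$.
\end{coro}

\section{Lower bounds}\label{S:Lower}

In this section we assume $n\ge3$, and we treat Artin's generators together with those of Birman, Ko and Lee \cite{BKL}. The latter are
\[
a_{p,q}=\sigma_p\cdots\sigma_{q-2}\,\sigma_{q-1}\,\sigma_{q-2}^{-1}\cdots\sigma_p^{-1},\qquad1\le p<q\le n .
\]
As in \cite{FP}, a word in these letters is $\sigma$-definite if its letters with largest $q$ all have the same sign. We define $c_n^*$ in the same way as $c_n$, measuring both lengths in these generators. It is proved in \cite{FP} that $c_n^*\le2n-3$.

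We put $\delta_n=\sigma_1\cdots\sigma_{n-1}$. Then $\Delta_n^2=\delta_n^{\,n}$ generates the center of $B_n$, and conjugation by $\delta_n$ permutes the $a_{p,q}$. We denote the exponent sum by $e$. It takes the value $1$ on every generator of either family.

We need two known results. The first is Dehornoy's theorem \cite{Deh94} that a $\Sigma_n$-word containing $\sigma_{n-1}$ but not $\sigma_{n-1}^{-1}$ never represents $1$. Consequently, if a braid has such a representative, then all its representatives contain $\sigma_{n-1}$. The second says that paths of linear length cannot avoid a pseudo-Anosov axis.

\begin{prop}\cite{Beh,ADT}\label{P:Morse}
Let $\psi$ be a pseudo-Anosov braid, and fix a finite generating set of $G=B_n/\langle\Delta_n^2\rangle$. There exists $\eta>0$ with the following property. For each $C$ there exists $R$ such that, for all large $r$, every path of length at most $Cr$ from $1$ to $\psi^r$ in the Cayley graph of $G$ has a vertex within distance $R$ of some $\psi^s$ with $\eta r\le s\le(1-\eta)r$.
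\end{prop}

Indeed, $G$ has finite index in the mapping class group of the sphere with $n+1$ punctures. So $\langle\psi\rangle$ is a Morse quasi-geodesic in $G$ by \cite{Beh}; see also \cite[Section 3]{CW}. By \cite[Theorem 1.2]{ADT}, Morse quasi-geodesics are middle recurrent, a notion introduced in \cite{DMS}. This is the property stated above.

The idea is to conjugate a power of $\psi$ by an element of $B_{n-1}$ that is long, but becomes short once it is multiplied by a central element. A $\sigma$-definite word cannot take this shortcut.

\begin{prop}\label{P:Lower}
Let $S$ be either family of generators, and let $c$ be the corresponding constant, $c_n$ or $c_n^*$. Let $h$ be an element of $B_{n-1}$. Assume that the product of $h$ with some central element of $B_n$ has $S$-length at most $\lambda$, where $\lambda>0$. Then $c\ge|e(h)|/\lambda$.
\end{prop}

\begin{proof}
We write $\|\cdot\|$ for the $S$-length. Fix a pseudo-Anosov braid $\psi$ and a positive integer $K$, and put
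\[
\beta_r=h^{Kr}\,\psi^r\,h^{-Kr}.
\]
Central factors cancel in this expression, so $\|\beta_r\|\le(2K\lambda+\|\psi\|)\,r$. Let $W$ be a $\sigma$-definite $S$-word for $\beta_r$, of length at most $c\,\|\beta_r\|$.

After a word for $h$ is fixed, $h^{-Kr}\,W\,h^{Kr}$ defines a path from $1$ to $\psi^r$ in the Cayley graph of $G$. Its length is at most $Cr$, with $C$ independent of $r$. By Proposition~\ref{P:Morse}, for large $r$ it has a vertex $\psi^sb$ with $\|b\|\le R$ and $\eta r\le s\le(1-\eta)r$.

We claim that, for large $r$, this vertex belongs to the part of the path spelled by $W$. Otherwise, $\psi^sb'$ or $\psi^{s-r}b'$ lies in the image of $\langle h\rangle$ in $G$, for some $b'$ with $\|b'\|\le R+\|h\|$. Now $h$ preserves the curve around the first $n-1$ punctures, and no nontrivial power of $\psi$ does. So, for each $b'$, at most one integer $k$ is such that $\psi^kb'$ lies in that image. Only finitely many integers $k$ arise in this way, whereas $s$ and $r-s$ are at least $\eta r$. This proves the claim.

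We can therefore write $W=uv$, where, in $B_n$ and for some integer $j$,
\begin{equation}\label{E:Cut}
h^{-Kr}\,u=\psi^s\,b\,\Delta_n^{2j}\qquad\text{and}\qquad v\,h^{Kr}=\Delta_n^{-2j}\,b^{-1}\psi^{r-s}.
\end{equation}
Put $J=r\lens\psi+\lens b$, and suppose $j>J$. Each $\Delta_n^2\sigma_i^{\pm1}$ is a positive braid. So the first braid in \eqref{E:Cut} is a positive multiple of $\Delta_n^2$, and the second is the inverse of such a multiple. Since $h$ lies in $B_{n-1}$, Dehornoy's theorem shows that $u$, written in Artin's generators, contains $\sigma_{n-1}$, and that $v$ contains $\sigma_{n-1}^{-1}$. This contradicts the choice of $W$. The case $j<-J$ is symmetric, so $|j|\le J$.

Taking exponent sums in \eqref{E:Cut}, we find that for large $r$
\[
|e(u)-Kr\,e(h)|\le C_0\,r\qquad\text{and}\qquad|e(v)+Kr\,e(h)|\le C_0\,r,
\]
where $C_0=|e(\psi)|+n(n-1)\lens\psi+1$ does not depend on $K$. Hence
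\[
c\,(2K\lambda+\|\psi\|)\,r\ \ge\ |W|\ \ge\ |e(u)|+|e(v)|\ \ge\ 2\,(K|e(h)|-C_0)\,r .
\]
We divide by $r$ and let $K$ tend to infinity.
\end{proof}

\begin{coro}\label{C:Lower}
For $n\ge3$, we have $c_n\ge n/2-1$ and $c_n^*\ge n-2$.
\end{coro}

\begin{proof}
For Artin's generators, take $h=\Delta_{n-1}^{-2}$. Then $|e(h)|=(n-1)(n-2)$, and
\[
\Delta_n^2\,h=\sigma_{n-1}\cdots\sigma_2\,\sigma_1^2\,\sigma_2\cdots\sigma_{n-1}
\]
has length $2(n-1)$.

For the Birman--Ko--Lee generators, take $h=\delta_{n-1}^{-n}$, so that $|e(h)|=n(n-2)$. From $\delta_n\delta_{n-1}^{-1}=a_{1,n}$ we obtain
\[
\Delta_n^2\,h=\delta_n^{\,n}\,\delta_{n-1}^{-n}=(\delta_n^{\,n-1}a_{1,n}\,\delta_n^{-(n-1)})\cdots(\delta_n\,a_{1,n}\,\delta_n^{-1})\,a_{1,n},
\]
a product of $n$ generators. In both cases Proposition~\ref{P:Lower} gives the stated bound.
\end{proof}

Corollaries~\ref{C:Upper} and~\ref{C:Lower} together prove \eqref{E:Main}. For the dual generators we are left with $n-2\le c_n^*\le2n-3$, and we do not know whether $c_n^*/n$ tends to $1$.

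\end{document}
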